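**Scope.** I aimed to prove the Bekenstein–Hawking lower bound exp(c·d^{3/2}) for the curve counts of a nonsingular Calabi–Yau 3-fold of Picard rank 1, and I did not succeed. The paper below proves a much smaller result, a positivity theorem for the gluing formula along a K3 surface. I do not claim it is more important than the source paper.

```latex
\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lm}{Lemma}
\newtheorem{Theorem}{Theorem}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\bZ}{\mathsf{Z}}
\newcommand{\bG}{\mathsf{G}}
\newcommand{\bN}{\mathsf{N}}
\newcommand{\bz}{\mathsf{z}}
\newcommand{\pt}{\mathsf{p}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\NS}{NS}

\begin{document}
\title{Reflection positivity in Gromov-Witten theory
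and Donaldson-Thomas theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Overview}

Maulik, Nekrasov, Okounkov, and Pandharipande \cite{MNOP} relate maps
and sheaves on a 3-fold by the substitution $e^{iu}=-q$, and compare
the relation to a gauge/string duality. Real values of $u$ correspond
to the circle $|q|=1$.

In a unitary theory, a space glued from two copies of the same half
has a nonnegative partition function. No such property is visible in
curve counting. Virtual classes need not be effective, and the pairing
in the gluing formula is indefinite.

We prove positivity for Calabi-Yau 3-folds cut along a K3 surface of
Picard rank 1. The relative invariants of each half lie in a subspace
on which the gluing pairing is positive definite. The result holds in
every genus and every curve class.

\subsection{Doubles}\label{doubles}

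A {\em K3 pair} $(Y,S)$ consists of a nonsingular projective complex
3-fold $Y$ and a nonsingular K3 surface $S\in|-K_Y|$. Let
$\beta\in H_2(Y,\Z)$ and $k=S\cdot\beta$. Let
$\mu=(\mu_1,\dots,\mu_\ell)$ be an ordered tuple of positive integers
with sum $k$.

Let $\overline M^\bullet_g(Y/S,\beta,\mu)$ be the moduli space of
relative stable maps \cite{Li}. The domain may be disconnected, and
no connected component is contracted. The virtual dimension is
$$-K_Y\cdot\beta+\ell-k=\ell.$$
Evaluation at the relative markings defines
$$
\bz_{\beta,\mu}=\sum_g u^{2g-2+\ell}\,
\ev_*[\overline M^\bullet_g(Y/S,\beta,\mu)]^{vir}
\ \in H^{2\ell}(S^\ell,\Q)((u)).
$$
The empty tuple is allowed when $k=0$, and the empty map contributes
$1$ when $\beta=0$.

Let $(Y',S)$ be a second K3 pair with the same surface. The normal
crossings 3-fold $Y\cup_SY'$ has trivial dualizing sheaf. Its partition
function in class $(\beta,\beta')$ is given by the gluing formula,
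\begin{equation}\label{glue}
\bG_{\beta,\beta'}(u)=\sum_\mu\frac{\mu_1\cdots\mu_\ell}{\ell!}
\int_{S^\ell}\bz_{\beta,\mu}\cup\bz_{\beta',\mu}.
\end{equation}
The sum is empty unless $S\cdot\beta=S\cdot\beta'\geq0$.
We call $Y\cup_SY$ the {\em double} of $(Y,S)$.

\begin{Theorem}\label{gram}
Let $S$ be a projective K3 surface of Picard rank 1. To each class
$\beta$ on each K3 pair $(Y,S)$, one can assign a finitely supported
sequence of series $\varphi_{\beta,i}\in\R((u))$ so that
$$\bG_{\beta,\beta'}=\sum_i\varphi_{\beta,i}\,\varphi_{\beta',i}$$
for all pairs $(Y,S)$, $(Y',S)$ and all classes $\beta$, $\beta'$.
Moreover, $\bG_{\beta,\beta}=0$ only if $\bz_{\beta,\mu}=0$ for
every $\mu$.
\end{Theorem}

The double also bounds the absolute theory of $Y$. Let
$-K_Y\cdot\beta=2m\geq0$, and let
$$\bN_\beta(u)=\sum_gu^{2g-2}
\langle \mathrm{pt},\dots,\mathrm{pt}\rangle^\bullet_{g,\beta}$$
be the disconnected series of curves through $m$ points of $Y$,
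again without contracted connected components.

\begin{Theorem}\label{points}
If $S$ has Picard rank 1, then
$\bG_{\beta,\beta}-(u^{2m}\,\bN_\beta)^2$
is a finite sum of squares in $\R((u))$.
\end{Theorem}

\subsection{The unit circle}

Let $S=\{f=0\}\subset\proj^3$ be a very general quartic. The double,
$$X_0=\proj^3\cup_S\proj^3=\{y^2=f^2\}\subset\proj(1,1,1,1,4),$$
is a degenerate octic double solid. Let $\bZ_P(X_0;q)_d$ be its stable
pairs series in degree $d$ on each component, defined by the
gluing formula for stable pairs.

\begin{Theorem}\label{circle}
Let $d\geq1$. At every point of the circle $|q|=1$ which is not a pole,
$$
\bZ_P(X_0;q)_d\ \geq\
\big|\,\bZ_P(\proj^3;q\,|\,\mathrm{pt}^{2d})_d\,\big|^2 .
$$
\end{Theorem}

The consequences for nonsingular Calabi-Yau 3-folds are given in
Theorem \ref{smooth} of Section \ref{ssmooth}.

\subsection{Growth}

Katz, Klemm, and Vafa \cite{KKV} predict that the degree $d$ BPS
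indices of a compact Calabi-Yau 3-fold grow like $\exp(c\,d^{3/2})$.
See \cite{AKP} for numerical evidence. The difficulty in proving a
lower bound is cancellation.

We do {\em not} prove the prediction. Theorem \ref{gram} excludes
cancellation in \eqref{glue} when $\beta=\beta'$. An invariant of a
smoothing is a sum of terms $\bG_{\beta,\beta'}$, and our methods do not
control cancellation among these terms beyond the lowest order.

\subsection{Earlier work}

Pardon \cite{Pardon} has proven the primary correspondence of
\cite{MNOP} for 3-folds with nef anticanonical class. The relative
correspondence used here is due to Pandharipande and Pixton \cite{PP}.
See \cite{MR} for logarithmic toric pairs. These results
compare the two theories and do not address signs.

The idea that a K3 pair defines Lagrangian subvarieties of moduli
spaces on $S$ goes back to Tyurin and to Donaldson and Thomas \cite{DT}.
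It has been developed for curve counts by Bousseau and by Parker.
Our Lemma \ref{abel} is a form of this known principle, proven by
Mumford's method \cite{Mum}. The Lie algebra of Section \ref{shodge}
is that of Looijenga and Lunts \cite{LL} and of Verbitsky.
Beckmann and Markman have used it to study Lagrangians in hyperk\"ahler
manifolds. Sums of squares also occur in explicit formulas for local
geometries, see \cite{BP}.

Our contribution is the combination of these ideas with the gluing
formula. We have not found the resulting positivity in the literature.

\section{Lagrangian classes}\label{shodge}

\subsection{The Mukai form}

Let $S$ be a projective K3 surface of Picard rank 1 with ample
class $h$. Let
$$T=h^\perp\subset H^2(S,\R),$$
a space of signature $(2,19)$. Let $\pt\in H^4(S,\R)$ be the class of a
point. The Mukai form on $H=H^*(S,\R)$ is
$$\langle a,b\rangle=\int_S a_2b_2-a_0b_4-a_4b_0,$$
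where the subscript is the degree. There is an orthogonal decomposition,
$$H=\R h\oplus W,\qquad W=\R1\oplus T\oplus\R\pt.$$
The signature of $W$ is $(3,20)$.

We extend the Mukai form to $H^{\otimes\ell}=H^*(S^\ell,\R)$.
On a factor of degree $2j$, the Mukai and Poincar\'e pairings differ
by $(-1)^{j+1}$. In total degree $2\ell$, the product of these signs is
$(-1)^{2\ell}$. Hence,
\begin{equation}\label{same}
\langle a,b\rangle=\int_{S^\ell}a\cup b
\qquad\text{for }a,b\in H^{2\ell}(S^\ell,\R).
\end{equation}

Write $T=T_+\oplus T_-$ as an orthogonal sum of a positive and a
negative definite subspace. Define an involution $\theta$ of $H$ by
$$
\theta=1\ \text{ on }\R h\oplus T_+,\qquad
\theta=-1\ \text{ on }T_-,\qquad
\theta(1)=-\pt,\qquad\theta(\pt)=-1.
$$
The form
$$B(a,b)=\langle\theta a,b\rangle$$
is symmetric and positive definite, and the classes $1,\pt$ are
orthonormal for $B$. The $(-1)$-eigenspace of $\theta$ is
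$T_-\oplus\R(1+\pt)$, of dimension 20. So
\begin{equation}\label{theta}
\theta\in SO(W\otimes\C),
\end{equation}
where the group acts on $H\otimes\C$ fixing $h$.

\subsection{Lefschetz operators}

For $\alpha\in T$, let $L_\alpha$ be cup product with $\alpha$ on $H$.
If $\alpha^2\neq0$, define
$$
\Lambda_\alpha(1)=0,\qquad
\Lambda_\alpha(\gamma)=\frac{2\,\alpha\cdot\gamma}{\alpha^2}\,1
\quad(\gamma\in H^2),\qquad
\Lambda_\alpha(\pt)=\frac{2\alpha}{\alpha^2}.
$$
The commutator $[L_\alpha,\Lambda_\alpha]$ acts on $H^j$ by $j-2$, so
these operators form an $\mathfrak{sl}_2$-triple. They are skew for the
Mukai form and annihilate $h$.

Identify $\mathfrak{so}(W)$ with $\wedge^2W$. Up to nonzero scalars,
$$L_\alpha=\alpha\wedge\pt,\qquad\Lambda_\alpha=\alpha\wedge1.$$
The brackets of these elements span $\wedge^2T\oplus\R(1\wedge\pt)$.
Hence the operators $L_\alpha$ and $\Lambda_\alpha$ generate
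$\mathfrak{so}(W)$.

\subsection{Positivity}

Let $p_i:S^\ell\to S$ be the projections. For each tuple $\mu$, define
$$
\cL_\mu=\Big\{\,a\in H^{2\ell}(S^\ell,\R)\ \Big|\
\Big(\sum_i\mu_i\,p_i^*\alpha\Big)\cup a=0
\ \text{ for all }\alpha\in T\Big\}.
$$
For the empty tuple, $\cL_\mu=\R$.

\begin{lm}\label{pos}
The Poincar\'e pairing is positive definite on $\cL_\mu$.
If $\mu=(1,\dots,1)$, then
\begin{equation}\label{isB}
\int_{S^\ell}a\cup b=B^{\otimes\ell}(a,b)
\end{equation}
for all $a\in\cL_\mu$ and $b\in H^{2\ell}(S^\ell,\R)$.
\end{lm}

\begin{proof}
First let $\mu=(1,\dots,1)$ and $a\in\cL_\mu$. Consider the diagonal
action of $\mathfrak{so}(W)$ on $H^{\otimes\ell}$. For each
$\alpha\in T$ with $\alpha^2\neq0$, the vector $a$ is annihilated by
$L_\alpha$ and has weight $0$. A highest weight vector of weight $0$ in
a finite dimensional representation of $\mathfrak{sl}_2$ is invariant.
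So $a$ is annihilated by every $\Lambda_\alpha$, and hence by
$\mathfrak{so}(W)$.

The group $SO(W\otimes\C)$ is connected and therefore fixes $a$.
By \eqref{theta},
$$\theta^{\otimes\ell}a=a.$$
Equation \eqref{isB} now follows from \eqref{same}. Positivity follows
from \eqref{isB}.

For general $\mu$, let $g_\mu$ act on the degree $2j$ part of the
$i$-th factor by $\mu_i^{\,j-1}$. The operator $g_\mu$ preserves the
degree and the Poincar\'e pairing. It conjugates multiplication by
$\sum_ip_i^*\alpha$ into multiplication by $\sum_i\mu_ip_i^*\alpha$.
Hence $g_\mu$ is an isometry from $\cL_{(1,\dots,1)}$ onto $\cL_\mu$.
\end{proof}

\section{Relative invariants}

\subsection{Abel's theorem}

Let $(Y,S)$ be a K3 pair with $S$ of Picard rank 1. Let
$j:S\to Y$ be the inclusion, and let $\sigma\neq0$ be a holomorphic
2-form on $S$. Since $S$ is anticanonical, $\sigma$ is the residue of
a 3-form on $Y$ with a simple pole along $S$. The exact sequence
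$$H^3(Y\setminus S,\C)\longrightarrow H^2(S,\C)
\stackrel{j_*}{\longrightarrow}H^4(Y,\C)$$
then gives
\begin{equation}\label{gysin}
j_*\sigma=0.
\end{equation}

We will use the following standard form of Mumford's theorem, see
\cite[Chapter 10]{Voisin}. Let $V$ be a nonsingular projective variety,
and let $\Gamma\in CH^2(V\times S)$. If the fiber $\Gamma_v$ vanishes
in $CH_0(S)$ for all $v$ in a dense open set, then
$\Gamma^*\sigma=0$ in $H^{2,0}(V)$.

\begin{lm}\label{abel}
Every coefficient of $\bz_{\beta,\mu}$ lies in $\cL_\mu$.
\end{lm}

\begin{proof}
The virtual class is a rational combination of classes of
$\ell$-dimensional integral closed substacks. Fix one such substack.
Choose a nonsingular projective variety $V$ with a dense open set
$V^\circ$ mapping dominantly and generically finitely to it. After
blowing up $V$, evaluation extends to a morphism,
$$\ev=(\ev_1,\dots,\ev_\ell):V\to S^\ell.$$
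It suffices to prove that $a=\ev_*[V]$ lies in $\cL_\mu$.

For $v\in V^\circ$, the target of the corresponding map is an expansion,
$$Y\cup P_1\cup\dots\cup P_r.$$
Each $P_s$ is a copy of $\pi:\proj(N\oplus\oh)\to S$, where $N$ is the
normal bundle of $S$ in $Y$. Let $C_0\subset Y$ and $C_s\subset P_s$ be
the image 1-cycles, and let
$$C_v=C_0+\sum_{s=1}^rj_*\pi_*C_s.$$

Let $\xi_s$ be the 0-cycle cut on the $s$-th copy of $S$, for
$0\leq s\leq r$. By the matching condition, the two sides of each
singular divisor cut the same cycle. We have
$$\xi_0=j^*C_0,\qquad\xi_r=\sum_i\mu_i\ev_i(v).$$
The outer and inner sections of $P_s$ differ by $\pi^*c_1(N)$, so
$$\xi_s-\xi_{s-1}=c_1(N)\cdot\pi_*C_s=j^*j_*\pi_*C_s$$
in $CH_0(S)$. Summing over $s$,
\begin{equation}\label{rat}
\sum_i\mu_i\ev_i(v)=j^*C_v\ \in CH_0(S).
\end{equation}

After shrinking $V^\circ$, the cycles $C_v$ are the fibers of a
class $\mathcal C\in CH^2(V\times Y)$. By \eqref{rat}, Mumford's theorem,
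and \eqref{gysin},
$$\sum_i\mu_i\ev_i^*\sigma=\mathcal C^*(j_*\sigma)=0.$$
By the projection formula, $a$ is annihilated by $\sum_i\mu_ip_i^*\sigma$.

Let $A\subset H^2(S,\Q)$ be the space of classes $\alpha$ for which
$\sum_i\mu_ip_i^*\alpha$ annihilates $a$. Since $a$ is rational,
$A\otimes\C$ contains $\sigma$. Every class in $A^\perp$ is therefore
rational of type $(1,1)$. Hence
$$A^\perp\subset\NS(S)\otimes\Q=\Q h,$$
and $A\otimes\R$ contains $T$.
\end{proof}

\subsection{Proof of Theorem \ref{gram}}\label{pgram}

For $k\geq0$, let
$$\cL_k=\bigoplus_{|\mu|=k}\cL_\mu,\qquad
(a,b)=\sum_\mu\frac{\mu_1\cdots\mu_\ell}{\ell!}\int_{S^\ell}a_\mu\cup b_\mu.$$
By Lemma \ref{pos}, $\cL_k$ is a finite dimensional Euclidean space.
It depends only upon $S$ and $k$. By Lemma \ref{abel},
$$\bz_\beta=(\bz_{\beta,\mu})_\mu\ \in\cL_k((u)),\qquad k=S\cdot\beta.$$
We set $\bz_\beta=0$ if $k<0$. In the orthogonal sum of the spaces
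$\cL_k$, formula \eqref{glue} reads
$$\bG_{\beta,\beta'}=(\bz_\beta,\bz_{\beta'}).$$

Choose an orthonormal basis of each $\cL_k$, and let $\varphi_{\beta,i}$
be the coordinates of $\bz_\beta$. A finite sum of squares in $\R((u))$
vanishes only if every term does, as the coefficients of lowest order
cannot cancel. \qed

\subsection{Proof of Theorem \ref{points}}\label{ppoints}

Let $k=2m$. Degenerate $Y$ to $Y\cup_SP$, where
$$\pi:P=\proj(N\oplus\oh)\to S.$$
Place the $m$ points in distinct fibers of $\pi$, away from the
relative divisor. We determine the connected relative invariants of
$P/S$ which enter the degeneration formula \cite{Li}.

Suppose first that the curve class has nonzero image in $H_2(S,\Z)$.
The map $T_P(-\log S)\to\pi^*T_S$ is surjective. For a stable map
$f$ with domain $C$, the form $\sigma$ and the derivative of $\pi f$
give the standard cosection,
$$H^1(C,f^*T_P(-\log S))\to H^1(C,f^*\pi^*T_S)\to H^1(C,\omega_C)=\C.$$
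The same formula applies on expansions of $P/S$. The second arrow
annihilates the image of the deformations of the domain, and is
surjective since $\pi f$ is not constant. So the obstruction sheaf has
a surjective cosection, and the virtual class vanishes \cite{KL}.

Next consider $a$ times the fiber class, with $\ell$ relative markings.
The virtual dimension is $a+\ell$. A connected curve lies in a single
fiber and so passes through at most one of the $m$ points.
\begin{enumerate}
\item[(i)] With no point condition, evaluation factors through the
small diagonal of $S^\ell$. The push-forward vanishes unless
$a+\ell\leq2$.
\item[(ii)] With one point condition, the cycle has dimension
$a+\ell-2$ and evaluation is constant. The push-forward again vanishes
unless $a+\ell\leq2$.
\end{enumerate}
Only $a=\ell=1$ remains. Over a point of $S$, the genus $g$ contribution
contains the factor
$$e(\mathbb E^\vee\oplus\mathbb E^\vee)=\lambda_g^2,$$
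which vanishes for $g>0$ by Mumford's relation. In genus 0, the
push-forward is $1$ in case (i) and $\pt$ in case (ii).

Each of the $k$ fibers contributes $u^{-1}$ in our normalization. There
are $k!/m!$ ways to assign the $m$ points to the $k$ labelled fibers.
The degeneration formula therefore gives
$$
u^k\,\bN_\beta=\lambda(\bz_\beta),\qquad
\lambda(a)=\frac1{m!}\int_{S^k}a_{(1^k)}\cup w,
$$
where $w$ is the average of the $\binom km$ distinct permutations of
$\pt^{\otimes m}\otimes1^{\otimes m}$.

These permutations are orthonormal for $B^{\otimes k}$, so
$B^{\otimes k}(w,w)=\binom km^{-1}$. By \eqref{isB} and the
Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
\lambda(a)^2\leq\frac{1}{(m!)^2\binom km}\int_{S^k}a_{(1^k)}^2
=\frac1{k!}\int_{S^k}a_{(1^k)}^2\leq(a,a)
\end{equation}
for all $a\in\cL_k$. The quadratic form $(a,a)-\lambda(a)^2$ is thus a
sum of squares of real linear forms. Substituting $a=\bz_\beta$ proves
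the Theorem. \qed

\section{Stable pairs}

\subsection{The correspondence}

Let $S\subset\proj^3$ be a very general quartic. By the Noether-Lefschetz
theorem, $S$ has Picard rank 1. In degree $d$, we have $k=4d$.

We require two known cases of the correspondence. The first is the
relative correspondence for a toric Fano 3-fold with an anticanonical
K3 divisor \cite{PP}. For every partition $\eta$ of $k$ of length
$\ell$, weighted by $H^*(S,\Q)$, the series
$\bZ_P(\proj^3/S;q\,|\,\eta)_d$ is rational in $q$, and
\begin{equation}\label{rel}
(-q)^{-k/2}\,\bZ_P(\proj^3/S;q\,|\,\eta)_d
=(-iu)^{\ell}\,\bZ'_{GW}(\proj^3/S;u\,|\,\eta)_d
\end{equation}
for $e^{iu}=-q$. The second is the primary correspondence for toric
3-folds \cite{MOOP,PP}, which gives
\begin{equation}\label{abs}
q^{-2d}\,\bZ_P(\proj^3;q\,|\,\mathrm{pt}^{2d})_d=u^{4d}\,\bN_d(u).
\end{equation}

\subsection{Proof of Theorem \ref{circle}}

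The gluing factors for $\eta$ are $(-1)^{k-\ell}\mathfrak z(\eta)q^{-k}$
for stable pairs and $\mathfrak z(\eta)u^{2\ell}$ for stable maps. Here,
$\mathfrak z(\eta)$ is the product of the parts of $\eta$ times the
order of its automorphism group. By \eqref{rel}, the two gluing sums
agree term by term:
$$\bZ_P(X_0;-e^{iu})_d=\bG_{d,d}(u)=(\bz_d,\bz_d).$$

By \eqref{rel} again, each coordinate of $\bz_d$ is the Laurent
expansion at $u=0$ of a rational function of $e^{iu}$. The Laurent
coefficients are real. By the identity theorem, the function is real on
the whole real axis away from its poles. Hence $\bz_d(u)$ is a vector in
the Euclidean space $\cL_k$ for all real $u$ outside a discrete set.

For such $u$, inequality \eqref{CS} and equation \eqref{abs} give
$$
\bZ_P(X_0;-e^{iu})_d\ \geq\ \lambda(\bz_d(u))^2
=\big|\,\bZ_P(\proj^3;-e^{iu}\,|\,\mathrm{pt}^{2d})_d\,\big|^2.
$$
The inequality extends by continuity to all points which are not poles.
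\qed

\section{Nonsingular doubles}\label{ssmooth}

\subsection{Smoothing}

Let $(Y,S)$ be a K3 pair where $S$ has Picard rank 1 and is a fiber of
a morphism $Y\to\proj^1$. An example is the blow-up of $\proj^3$ along
the base curve of a very general pencil of quartics.

Let $X\to Y$ be the double cover branched along two nonsingular fibers
near $S$. The 3-fold $X$ is nonsingular and has trivial canonical bundle.
If $x$ is a coordinate on $\proj^1$ vanishing at $S$, the equation
$$y^2=x^2-t$$
defines a semistable degeneration of $X$ to $Y\cup_SY$.

Let $D$ be an ample class on $Y$, and let
$$K=\ker\big(H^2(Y,\Q)\to H^2(S,\Q)\big).$$
Since $H^1(S,\Q)=0$, a class in $H^2(Y\cup_SY,\Q)$ is a pair of classes
on $Y$ which agree on $S$. Such a pair specializes to a class on $X$.
By pairing with $(K,0)$, $(0,K)$, and $(D,D)$, a curve class on $X$
determines two {\em charges} $e,e'\in K^*$ and a {\em degree} $n$.

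Let $\bZ_{e,e'}(X;u,v)$ be the part of the reduced Gromov-Witten
partition function of $X$ with charges $e,e'$, where degree $n$ is
weighted by $v^n$. Let $\nu(e)$ be the least value of $D\cdot\beta$ over
the classes $\beta$ on $Y$ with $\beta|_K=e$ and $\bz_\beta\neq0$.
We set $\nu(e)=\infty$ if there is no such class.

\subsection{Positivity}

Order the field $\R((u))((v))$ by the sign of the leading coefficient,
taken first in $v$ and then in $u$.

\begin{Theorem}\label{smooth}
Every finite principal submatrix of $\big(\bZ_{e,e'}(X;u,v)\big)$ is
positive semidefinite over $\R((u))((v))$. The orders of vanishing
in $v$ satisfy
$$\operatorname{ord}_v\bZ_{e,e}=2\nu(e),\qquad
\operatorname{ord}_v\bZ_{e,e'}\geq\nu(e)+\nu(e').$$
\end{Theorem}

\begin{proof}
The class of $S$ lies in $K$, so the charge $e$ determines
$k=S\cdot\beta$. Hence,
$$\Phi_e=\sum_{\beta|_K=e}\bz_\beta\,v^{D\cdot\beta}$$
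has coefficients in a single space $\cL_k$. Each power of $v$ receives
finitely many contributions since $D$ is ample. By the degeneration
formula \cite{Li},
$$\bZ_{e,e'}=(\Phi_e,\Phi_{e'}).$$
The right side is a Gram matrix by Section \ref{pgram}.

It remains to check that $\Phi_e$ has order $\nu(e)$. Distinct classes
may have the same charge and degree, so we argue as follows. By
\eqref{gysin}, the image of $H^2(Y,\Q)$ in $H^2(S,\Q)$ is orthogonal to
$\sigma$ and hence has rank 1. Therefore
$$H^2(Y,\Q)=\Q D\oplus K,$$
and a class is determined modulo torsion by its charge and degree.
In this section, including the definition of $\nu(e)$, we take classes
modulo torsion and sum $\bz_\beta$ over the lifts. Then $\Phi_e$ has order
$\nu(e)$ by definition.

The inequality is immediate. The equality holds because the leading
coefficient of $\Phi_e$ has nonzero square in $\cL_k((u))$.
\end{proof}

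Theorem \ref{smooth} concerns formal series. It constrains the leading
terms of the partition functions and of their principal minors, and
makes no assertion about convergence in $v$.

\end{document}
```
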